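\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\but{\setminus}
\def\x{\times}
\def\col{\searrow}
\def\phi{\varphi}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Collapsible products with trees and cubes]
{Collapsible products of contractible polyhedra with trees and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $K$ is a contractible compact $n$-polyhedron, $n\ge6$, and $T$ is
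the triod, then $K\x T\x I^{n-2}$ is collapsible.
The dimension $n-1$ of the added factor is optimal, even among arbitrary polyhedra.

We also show that $K\x I^n$ is collapsible for $n\ge5$.
Thus the number of intervals needed in the $n$-dimensional form of Zeeman's problem,
known since the 1970s to lie between $n-1$ and $2n$, is $n-1$ or $n$.
For polyhedra without $1$-handles it is exactly $n-1$, for each $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Polyhedra are understood to be compact, and maps between them piecewise linear.
An {\it $n$-polyhedron} is one of dimension at most $n$.
If $X$ collapses onto $Y$, we write $X\col Y$ and call $X$ an {\it expansion} of $Y$,
and $Y$ a {\it spine} of $X$.
The {\it triod} $T$ is the cone over three points.

Zeeman observed that the dunce hat becomes collapsible when multiplied by the interval
$I$, and conjectured that so does every contractible $2$-polyhedron \cite{Ze1}.
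Given Perelman's theorem, the work of Gillman and Rolfsen \cite{GR} and of Matveev
(see \cite{Ma}), recently completed by Dynnikov \cite{Dy}, shows that this conjecture
is equivalent to the stable Andrews--Curtis Conjecture.

In dimensions $n\ge3$ a single interval is not enough \cite{Co2}, and the problem is
to find how many are needed.
Let $q(n)$ be the least $q$ such that $K\x I^q$ is collapsible for every contractible
$n$-polyhedron $K$.

\begin{theorem}[Cohen \cite{Co1}; see also \cite{Di}, \cite{Li}, \cite{AB}]
If $K$ is a contractible $n$-polyhedron, $n\ge3$, then $K\x I^{2n}$ is collapsible.
\end{theorem}

For $n\ge3$, fix a non-simply-connected PL homology $n$-sphere, remove an open ball
from it, and let $P_n$ be an $(n-1)$-dimensional spine of what remains.
The suspension $\Sigma P_n$ is a contractible $n$-polyhedron.

\begin{theorem}[Berstein--Cohen--Connelly \cite{BCC}]\label{BCC}
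$\Sigma P_n\x I^{n-2}$ is not collapsible.
\end{theorem}

So $n-1\le q(n)\le 2n$.
As far as we know, neither bound has since been improved for $n\ge 3$.
Much more is known when one is allowed to enlarge the polyhedron:

\begin{theorem}\label{KM}
(a) {\rm (Kreher--Metzler \cite{KM}, using Wall \cite{Wa})}
Every contractible $n$-polyhedron, $n\ge3$, is a spine of an $n$-polyhedron $R$ with
$R\x I$ collapsible.

(b) {\rm (Melikhov--Zaj\c ac \cite{MZ})}
Every collapsible $n$-polyhedron is a spine of a product of $n$ trees.
\end{theorem}

\subsection{Products with trees}

Our main result is that the bound of Theorem \ref{BCC} is attained, with no change to
$K$, as soon as one of the intervals is replaced by a triod.

\begin{theorem}\label{main}
If $K$ is a contractible $n$-polyhedron, $n\ge6$, then $K\x T\x I^{n-2}$ is
collapsible.
\end{theorem}

Nothing further can be gained from more complicated factors, since Theorem \ref{BCC}
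extends to them without difficulty (see \S\ref{suspensions}):

\begin{proposition}\label{lower}
If $Q$ is a polyhedron and $\Sigma P_n\x Q$ is collapsible, then $\dim Q\ge n-1$.
\end{proposition}

\begin{corollary}\label{sharp}
For $n\ge6$ the following are equivalent:

(i) every contractible $n$-polyhedron has a collapsible product with some
$q$-polyhedron;

(ii) there is a product of $q$ trees whose product with every contractible
$n$-polyhedron is collapsible;

(iii) $q\ge n-1$.
\end{corollary}

In particular, for $n\ge 6$ every contractible $n$-polyhedron is a direct factor of
a collapsible $(2n-1)$-polyhedron, and $2n-1$ cannot be lowered.

Theorem \ref{main} is proved by cancelling handles of $K$ in pairs, from the top
dimension down.
Handle slides turn out to be possible within $K$ itself (\S\ref{handles}).
The extra factors are spent on a substitute for the Whitney trick
(\S\ref{cancellation}).
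To cancel an $n$-handle we need Whitney discs of thickness $n-2$ in $K\x Q'$, where
$\dim Q'=n-2$; the last interval then serves as a height.
Over the $2$-dimensional parts of $K$ such a thick disc has codimension zero, and
this causes trouble along the edges where three or more pages meet.
The triod is used to get past these edges (\S\ref{discs}).

Several ingredients have well-known ancestors.
Collapsing a cylinder onto a suitable graph goes back to \cite{Ze1}, \cite{Di} and
\cite{Li}.
Trading cells, and expanding a polyhedron so that its cylinder collapses, are the ideas
behind Theorem \ref{KM}(a).
Manifolds of codimension zero in singular products appear in \cite{GR} and \cite{GMR}.

\subsection{Products with cubes}

Since $I^2\col T$, the case $n\ge6$ of the next result follows from Theorem \ref{main}.

\begin{theorem}\label{cubes}
If $K$ is a contractible $n$-polyhedron, $n\ge5$, then $K\x I^n$ is collapsible.
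Hence $q(n)\in\{n-1,n\}$ for $n\ge5$, and $q(n)\le5$ for $n\le5$.
\end{theorem}

Let us say that a polyhedron {\it has no $1$-handles} if it can be built from a point
by expansions and by attaching balls of dimensions $\ge2$ along their boundaries.
Suspensions of connected polyhedra are of this kind (see \S\ref{suspensions}).
So the following theorem is sharp by Theorem \ref{BCC}.

\begin{theorem}\label{gsc}
If a contractible $n$-polyhedron $K$, $n\ge3$, has no $1$-handles, then $K\x I^{n-1}$
is collapsible.
\end{theorem}

\begin{remark}
We do not decide between the two values of $q(n)$, and we do not prove Theorem
\ref{main} for $n=3,4,5$ in the presence of $1$-handles.
For $n=2$ its statement would imply the stable Andrews--Curtis Conjecture, because
$K\x T$ would be a collapsible $3$-polyhedron with spine $K$.
\end{remark}

\begin{conjecture}
$q(n)=n-1$ for all $n\ge3$.
\end{conjecture}

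\section{Handles}\label{handles}

We refer to \cite{RS} and \cite{Ze2} for PL topology.
Three standard facts will be used repeatedly.

\smallskip
(F1) If $Q\col Q_0$ and $Y_0\subset Y$, then $Y\x Q\col Y\x Q_0\cup Y_0\x Q$.
A collapsible polyhedron collapses onto a tree containing any given finite subset, and
onto each of its points.

(F2) If a subpolyhedron $R\subset Y\x I$ meets every $\{y\}\x I$ in a point or
a segment, then $Y\x I\col R$.
(Triangulate the projection to $Y$, and collapse from above and from below over
the simplices of $Y$, in order of decreasing dimension.)

(F3) Given a map $Y\to D^k$ and finitely many subpolyhedra of $Y$, there is a $k$-ball
in $\Int D^k$ over which the map is the projection of a product, with the given
subpolyhedra as subproducts.
(Triangulate the map, and take a small simplex inside a $k$-simplex.)

\begin{definition}[Handles and cells]
We say that $Y$ is obtained from a subpolyhedron $Y'$ by attaching a {\it $k$-handle}
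$H$ if $Y=Y'\cup H$, where $H$ is identified with $C\x D^k$ for a collapsible
polyhedron $C$, and $H\cap Y'=C\x\partial D^k$.
We call $C$ the {\it cocore}, and the balls $\{x\}\x D^k$ the {\it sheets} of $H$.
A {\it $k$-cell} is a $k$-handle whose cocore is a point.
By (F1), $Y$ collapses onto the union of $Y'$ and any one sheet.

To {\it shrink} $H$ is to replace it by its part over a $k$-ball in $\Int D^k$.
This replaces $Y'$ by an expansion.
By (F3), after shrinking and a change of the product structure, $H$ meets a given
subpolyhedron $S\subset Y$ in a set $C_0\x D^k$.
Here $C_0$ is finite if $\dim S\le k$, and empty if $\dim S<k$.

Let $\HH_k$ be the class of polyhedra that can be built from the empty set by
expansions and by attaching handles of index at most $k$, in any order.
Let $\HH_k^0$ be the subclass for which this can be done without $1$-handles.
Every $n$-polyhedron belongs to $\HH_n$, and every member of $\HH_k$ is homotopy
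equivalent to a $k$-polyhedron.
\end{definition}

\begin{lemma}\label{cancel}
Let $Y$ be obtained from $Y'$ by attaching a $k$-handle $H$ and then a $(k+1)$-cell $e$.
If the projection $\partial e\cap H\to D^k$ is bijective over $\Int D^k$, then
$Y\col Y'$.
\end{lemma}

\begin{proof}
After shrinking $H$ we may assume that $\partial e\cap H$ is a single sheet $s$.
Then $Y\col Y'\cup e$.
The ball $e$ meets $Y'$ in the $k$-ball $\partial e\but\Int s$, so $Y'\cup e\col Y'$.
\end{proof}

\begin{lemma}\label{order}
Let $Y\in\HH_k$, $k\ge1$, and let $S\subset Y$ be a $k$-polyhedron.
Then $Y$ is obtained from some $Y'\in\HH_{k-1}$ by attaching disjoint $k$-handles, each
meeting $S$ in a finite union of sheets.
If $Y\in\HH^0_k$, we can have $Y'\in\HH^0_{k-1}$.
\end{lemma}

\begin{proof}
The condition on $S$ is achieved at the end by shrinking.
We may assume that $Y$ is built by attaching cells and by elementary expansions, and
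we argue by induction on the number of steps.

If the last step attaches a cell, shrink the $k$-handles already present so that they
miss its boundary, which has dimension $<k$.
The cell then becomes either a new $k$-handle or a part of $Y'$.

If the last step is an elementary expansion, it attaches $F\x I$ along a ball
$F=F\x\{0\}$.
Shrink each $k$-handle $C\x D^k$ so that it meets $F$ in some $C_0\x D^k$, and enlarge
it to $(C\cup C_0\x I)\x D^k$.
The new cocore collapses onto $C$, and $Y'$ is replaced by its expansion
$Y'\cup(Y'\cap F)\x I$.
\end{proof}

\begin{lemma}\label{trade}
If $K\in\HH_3$ is simply connected, then $K\x I^3$ collapses onto a member of $\HH_3^0$.
\end{lemma}

\begin{proof}
By Lemma \ref{order}, $K$ is obtained by attaching handles of index $\ge2$ to
a connected polyhedron $K_1=K_0\cup H_1\cup\dots\cup H_m$, where the $H_i$ are disjoint
$1$-handles and the components of $K_0$ are collapsible.
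Adding to $K_0$ the $1$-handles of a maximal tree, we may assume that $K_0$ is
collapsible.

For each $i$ take a disc $W_i$ and a map $\phi_i\colon W_i\to K$ whose boundary runs
once along a sheet of $H_i$ and otherwise stays in $K_0$.
Embed $\bigsqcup W_i$ in $I^2$.
The graphs $G_i\subset K\x I^2$ of the $\phi_i$ are then disjoint discs.
By (F2), $K\x I^2\x I$ collapses onto
$Z=K\x I^2\x\{0\}\cup\bigcup G_i\x I$.

Consider the discs $\delta_i=\partial G_i\x I\cup G_i\x\{1\}$.
By Lemma \ref{cancel} they cancel the handles $H_i\x I^2$, so that
$K_1\x I^2\cup\bigcup\delta_i$ is collapsible.
We get $Z$ from it by attaching the remaining handles of $K$, multiplied by $I^2$, and
then the $3$-cells $G_i\x I$.
\end{proof}

Suppose that the boundary of an oriented $(k+1)$-cell $e$ meets a $k$-handle $H$ in
finitely many sheets.
Each of them has a sign, which compares the orientations of $\partial e$ and $D^k$.
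We write $[e:H]$ for the sum of these signs.

\begin{lemma}\label{slide}
Let $K\in\HH_{k+1}$ be contractible, $k\ge2$.
Then $K$ collapses onto a polyhedron obtained from some $N\in\HH_k$ by attaching
disjoint $k$-handles $H_1,\dots,H_m$, and then $(k+1)$-cells $e_1,\dots,e_m$ with
boundaries in $N\cup\bigcup H_i$, so that each $\partial e_j\cap H_i$ is a finite union
of sheets and
$$[e_i:H_i]=\pm1,\qquad [e_j:H_i]=0\quad\text{for }j<i.$$
If $K\in\HH^0_{k+1}$, we can have $N\in\HH^0_k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{order} to $K$, collapse the $(k+1)$-handles onto cells
$e_1,\dots,e_m$, and apply the lemma again with $S=\bigcup\partial e_j$.
We obtain $K\col Y\cup\bigcup e_j$, where $Y=Y'\cup H_1\cup\dots\cup H_p$ and
$Y'\in\HH_{k-1}$.
The homology of the pair $(K,Y')$ is the reduced homology of $Y'$ shifted by one.
So it vanishes in degree $k+1$ and is free in degree $k$.
Hence the matrix $[e_j:H_i]$ defines a split injection $\Z^m\to\Z^p$.

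We claim that if a row has nonzero entries $a$ and $b$ in two columns, then we can add
to the first of these columns $-\operatorname{sgn}(ab)$ times the second, while
replacing $Y'$ by an expansion.
This suffices to run the Euclidean algorithm.
We reduce the first row to a single entry $\pm1$ and renumber so that it lies in
the first column.
We then do the same to the second row using only the other columns, and so on.
In the end we put $N=Y'\cup H_{m+1}\cup\dots\cup H_p$.

To prove the claim, let the row correspond to $e$, and the columns to $H=C\x D^k$ and
$H'=C'\x D^k$.
Write $D^k=[-2,2]\x D^{k-1}$ and cut $H'$ into its parts $H^-$, $L$ and $H^+$ over
$[-2,-1]$, $[-1,1]$ and $[1,2]$.
Then $L$ is a $(k-1)$-handle with cocore $C'\x[-1,1]$ attached to $Y'$, and $H^\pm$ are
$k$-handles attached to $Y'\cup L$.
In $\partial e$ choose a sheet $s$ of $H$ of sign $\operatorname{sgn}a$, and a sheet
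$s'$ of $H^+$ of sign $\operatorname{sgn}b$.
Since $k\ge2$, they can be joined by a band $I\x D^{k-1}$ in $\partial e\cap Y'$ that
meets the $k$-handles only at its ends, arriving at $s'$ over the interior of
$\{2\}\x D^{k-1}$.
The union $F$ of $s$, $s'$ and the band is a $k$-ball.
Cut $e$ along a $k$-ball $w$ parallel to $F$, with $\partial w=\partial F$, into two
balls $e'$ and $e''$, where $\partial e'=F\cup w$.

By the disc theorem we can identify $e'$ with $I\x D^k$ so that the two ends are $s$
and $s'$ with their given parametrizations, possibly after reflecting the second factor
of $H^+$.
This makes $s$ and $s'$ of opposite signs, and
$$H^*:=H\cup e'\cup H^+\cong(C\cup I\cup C')\x D^k.$$
Here $C\cup I\cup C'$ consists of two collapsible polyhedra joined by an arc.
Thus $Y\cup e'$ is obtained from $Y'\cup L\cup w$ by attaching the disjoint $k$-handles
$H^*$, $H^-$ and the untouched $H_i$.
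The boundary of $w$ passes over $L$ exactly once, along a face of $s'$.
So $Y'\cup L\cup w\col Y'$ by Lemma \ref{cancel}.

Now replace $Y$, $e$, $H$, $H'$ by $Y\cup e'$, $e''$, $H^*$, $H^-$, and shrink
the handles to restore the condition on sheets.
The column of $H^-$ is that of $H'$.
The column of $H^*$ is the desired combination, since the only sheets that have been
lost are $s$ and $s'$ in $\partial e$, whose signs cancel.
\end{proof}

\section{Thick discs}\label{discs}

Cut the triod $T$ into a smaller triod $Y$ and three outer segments $a_1,a_2,a_3$,
which we call the {\it legs}.
In this section $Q_0$ denotes the $r$-cube $a_1\x I^{r-1}$ in $T\x I^{r-1}$.

\begin{lemma}\label{thick}
Let $B$ be a simply connected $2$-polyhedron, and let $\lambda_1,\dots,\lambda_p$ be
circles in $B$ having disjoint open neighborhoods $\lambda_j\x[0,1)$, with
$\lambda_j=\lambda_j\x\{0\}$.
Let $\beta_j\subset\lambda_j$ be arcs, let $W_j$ be abstract discs with
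$\partial W_j=\lambda_j$, and let $r\ge3$.
Then there are a cube $D^r\subset\Int Q_0$ and embeddings
$$g_j\colon W_j\x D^r\to B\x T\x I^{r-1}$$
with disjoint images such that

(1) $g_j$ is the identity on $\beta_j\x D^r$, and sends
$(\lambda_j\but\beta_j)\x D^r$ into $(\lambda_j\but\beta_j)\x\Int Q_0$;

(2) no point of $g_j(\Int W_j\x D^r)$ lies over $\lambda_1\cup\dots\cup\lambda_p$.
\end{lemma}

We shall find in $B\x T\x I^{r-1}$ a manifold of the full dimension $r+2$ in which
the $\lambda_j$ are null-homotopic.
Near a generic point over an edge of $B$, such a manifold can use only two of
the pages.
So a loop that visits three pages in turn has no reason to contract in it.
With the triod present, all such loops become equal to a single central element, which
is detected by orientation.

\begin{proof}
{\it The manifold.}
Triangulate $B$ so that each $\lambda_j$ is a full subcomplex, and the simplices
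meeting it lie in $\lambda_j\x[0,1)$.
Write $c(\cdot)$ for the cone.
Cut $B$ in the usual way into
\begin{itemize}
\item cones $c(L_v)$ over the links of the vertices $v$;
\item products $e'\x Y_e$, where $e'$ is the middle part of an edge $e$, and $Y_e$ is
the cone over the set of triangles containing $e$;
\item hexagons $f'$, one in each triangle $f$.
\end{itemize}
Put $\Omega=I^{r-1}$.
We use the following pieces of $B\x T\x\Omega$, where $a$ runs over the legs.
\begin{itemize}
\item Type 0: the $(r+2)$-balls $f'\x a\x\Omega$.
\item Type 1: $(e'\x a\x\Omega)\x Y_e$ and $(f'\x\Omega)\x Y$.
Each has the form $R\x c(F)$, where $R$ is an $(r+1)$-ball and $F$ is a finite set.
\item Type 2: $(a\x\Omega)\x c(L_v)$ and $(e'\x\Omega)\x(Y_e\x Y)$.
Each has the form $R\x c(G)$, where $R$ is an $r$-ball and $G$ is a graph.
In the second case $G$ is the complete bipartite graph joining the triangles at $e$ to
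the three legs.
\end{itemize}

For each piece $R\x c(G)$ of type 2, choose disjoint $r$-balls $U_\gamma\subset\Int R$,
one for every embedded circle $\gamma\subset G$.
If $U_\gamma\x c(\gamma)$ meets a piece $R\x c(F)$ of type 1, then it does so in
$U_\gamma\x c(\pi)$, where $\pi\subset F$ is a pair and $U_\gamma$ lies in $\partial R$.
In this case we say that $\gamma$ {\it uses} $\pi$.

For each piece $R\x c(F)$ of type 1, choose disjoint $(r+1)$-balls $V_\pi\subset R$,
one for every pair $\pi\subset F$, so that $V_\pi\cap\partial R$ is the union of
the $U_\gamma$ with $\gamma$ using $\pi$.
Since $\dim R\ge3$, such balls are obtained by thickening disjoint trees.
We make one exception.
If $R=e'\x Q_0$ and $e$ has exactly one vertex in $\bigcup\lambda_j$, then $F$ is
itself a pair, and we take $V_F=R$.

Let $M_0$ be the union of the pieces of type 0, all the $V_\pi\x c(\pi)$, and all
the $U_\gamma\x c(\gamma)$.
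Each $c(\pi)$ is an arc and each $c(\gamma)$ is a disc.
So $M_0$ is an $(r+2)$-manifold, and these are its $0$-, $1$- and $2$-handles in
the ordinary sense.
The parts $c(L_v)$ and $e'\x Y_e$ of $B$ with $v,e\subset\bigcup\lambda_j$ form
a collar $B_0$ of $\bigcup\lambda_j$.
Because of the exception just made, $B_0\x Q_0$ meets $M_0$ precisely in its inner end,
which lies in $\partial M_0$.
Hence $M=M_0\cup B_0\x Q_0$ is a manifold that collapses onto $M_0$.
Its part over $\lambda_j$ is $\lambda_j\x Q_0\subset\partial M$.

\smallskip
{\it The fundamental group.}
Fix $y_0\in\Int Q_0$.
We claim that each $\lambda_j\x\{y_0\}$ is null-homotopic in $M$.

Let $\Theta$ be the graph whose vertices are the triangles of $B$, two of them being
joined if they share an edge.
Call a cycle in $\Theta$ an {\it edge cycle} if it is formed by three triangles with
a common edge, and a {\it vertex cycle} if it is given by an embedded circle in some
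$L_v$.
Killing the edge cycles in the fundamental group of a component of $\Theta$ gives
the fundamental group of a component of $B\but\{\text{vertices}\}$.
Killing the vertex cycles as well gives that of a component of $\hat B$, where $\hat B$
is obtained from $B$ by splitting each vertex according to the components of its link.
Since $B$ is recovered from $\hat B$ by identifying finitely many points, this group is
a free factor of $\pi_1(B)=1$.
So every loop in $\Theta$ is a product of conjugates of edge cycles and vertex cycles.

Let $S$ be a circle with three vertices $a_1,a_2,a_3$.
The $0$- and $1$-handles of $M_0$ form a thickening of the $1$-skeleton of
$\Theta\x S$.
The $2$-handles that come from $4$-cycles in the bipartite graphs fill in all
the squares of $\Theta\x S$.
Up to homotopy, $M$ is therefore obtained from $\Theta\x S$ by attaching $2$-cells, and
$\lambda_j\x\{y_0\}$ is a loop $\ell$ in $\Theta\x\{a_1\}$.
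In the fundamental group of its component of $M$, the class $t$ of $S$ is central.

The vertex cycles are killed by $2$-handles.
If $f_1,f_2,f_3$ form an edge cycle $\tau$, then the hexagons
$$f_1a_1f_2a_2f_3a_3\qquad\text{and}\qquad f_1a_1f_2a_3f_3a_2$$
in the bipartite graph give the relations $\tau t=1$ and $\tau t^{-1}=1$.
Thus either the component has no edge cycles and $\ell=1$, or else $t^2=1$ and
$\ell\in\{1,t\}$.

Now $t$ reverses orientation.
Indeed, orient the three balls $f'\x a_i\x\Omega$ using the same orientation of
$f'\x\Omega$ and the outward directions of the legs.
Each of the three $1$-handles between them runs inwards along one leg and outwards
along another, and so is incompatible with these orientations.
On the other hand, $\ell$ preserves orientation, as it lies in $B_0\x Q_0$.
Hence $\ell=1$, as claimed.

\smallskip
{\it The discs.}
Since $\dim M\ge5$, the circles $\lambda_j\x\{y_0\}$ bound disjoint properly embedded
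discs in $M$.
Let $X_j$ be disjoint regular neighborhoods of these discs, and let $D^r$ be a cube
centered at $y_0$, so small that $\lambda_j\x D^r\subset\partial X_j$.
The complement of the interior of $\beta_j\x D^r$ in $\partial X_j$ is a ball,
in which the rest of $\lambda_j\x\{y_0\}$ is a proper arc.
The same is true in $\partial(W_j\x D^r)$.
Ball pairs of codimension $r\ge3$ are unknotted \cite{Ze2}, and so are cones over their
boundaries.
Coning twice, we extend the identity of $\beta_j\x D^r$ to a homeomorphism
$g_j\colon W_j\x D^r\to X_j$ that takes $W_j\x\{y_0\}$ onto the embedded disc.
Its restriction to a sufficiently small concentric cube satisfies (1) and (2).
\end{proof}

\section{Cancellation}\label{cancellation}

Theorems \ref{main}, \ref{cubes} and \ref{gsc} will be deduced from

\begin{proposition}\label{step}
Let $K\in\HH_{k+1}$ be contractible, and assume one of the following:

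(a) $k\ge2$, $K\in\HH^0_{k+1}$ and $Q=I^k$;

(b) $k\ge3$ and $Q=I^{k+2}$;

(c) $k\ge4$, and $Q$ is $T\x I^{k-1}$ or $I^{k+1}$.

\noindent
Then $K\x Q$ collapses onto a copy of $N\x Q$ for some contractible $N\in\HH_k$.
In case (a) we can have $N\in\HH^0_k$.
\end{proposition}

\begin{proof}
Put $r=k-1$ and write $Q=Q'\x[-1,1]$.
By Lemma \ref{slide} we may assume that
$$K=N\cup H_1\cup\dots\cup H_m\cup e_1\cup\dots\cup e_m,\qquad H_i=C_i\x D^k,$$
with the properties listed there.
The pair $(K,N)$ is acyclic.
Also $N$ is simply connected, because $k\ge3$ or $N\in\HH^0_k$.
So $N$ is contractible.

\smallskip
{\it Step 1: the frontier.}
By (F1) we may assume that each $C_i$ is a tree.
Split off a collar $\partial e_j\x I$ from each $e_j$, and divide it between $N$ and
the $H_i$ as in the proof of Lemma \ref{order}.
Thus $C_i$ acquires a whisker for each sheet of $H_i$ in $\partial e_j$.
Then shrink the $H_i$ concentrically.
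All this replaces $N$ by an expansion, and preserves the numbers $[e_j:H_i]$.
The spheres $\partial e_j$ are now disjoint.
Moreover, the frontier
$$\Phi=\bigcup_i(C_i\x\partial D^k)\cup\bigcup_j(\partial e_j\cap N)$$
of $N$ in $K$ is locally collared in $N$.
(Where its two parts meet, $(N,\Phi)$ is locally the product of $\partial D^k$ with
a quadrant and its boundary.)
So $\Phi$ has a collar in $N$, and the closure $N^-$ of the complement of this collar
is simply connected.

\smallskip
{\it Step 2: the bands.}
Fix an $r$-ball $\Delta\subset\partial D^k$.
For $j<i$ divide the sheets of $H_i$ in $\partial e_j$ into pairs of opposite signs.
For $j=i$ do the same with all the sheets but one.
For $j>i$ leave all of them unpaired.

For each pair $\{x\}\x D^k$, $\{x'\}\x D^k$ in $\partial e_j$, choose a band
$\alpha\x\Delta\subset\partial e_j\cap N$, where $\alpha$ is an arc with ends $x$ and
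$x'$.
It is to meet the handles only in its ends $\{x,x'\}\x\Delta$.
Its parametrization can be made to agree with the given ones at both ends, because
the signs are opposite.
For each unpaired sheet $\{x\}\x D^k$ choose a short band
$[0,1]\x\Delta\subset\partial e_j\cap N$ that meets the handles only in
$\{0\}\x\Delta=\{x\}\x\Delta$.
We call this copy of $[0,1]$ a {\it tail}.
All the bands can be chosen disjoint, since the complement of finitely many disjoint
balls in a $k$-sphere is connected.

Let $\Gamma_i^0$ be the tree formed by $C_i$ and its tails, and let $\Gamma_i$ be
the graph formed by $\Gamma^0_i$ and the arcs $\alpha$ with ends in $C_i$.
We obtain disjoint subpolyhedra $E_i=\Gamma_i\x\Delta$ of $\Phi$.
The frontier of $E_i$ in $\Phi$ lies in the union of $\Gamma_i\x\partial\Delta$ and
the far ends $\{1\}\x\Delta$ of the short bands.

For each $\alpha\subset\Gamma_i$ let $\beta_\alpha$ be the arc in $C_i$ with the same
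ends.
Choose distinct points $y_\alpha\in\Delta$.
The circles $\lambda_\alpha=(\alpha\cup\beta_\alpha)\x\{y_\alpha\}$ are disjoint.
Each band $\alpha\x\Delta$ is a $1$-handle attached to $\Gamma_i^0\x\Delta$.
Hence, by Lemma \ref{cancel}, $E_i$ becomes collapsible when discs $W_\alpha$ are
attached to it along the $\lambda_\alpha$.

\smallskip
{\it Step 3: thickening.}
We shall construct a cube $Q_0\subset Q'$ with $Q'\col Q_0$, a map
$\sigma\colon\bigcup E_i\to Q_0$, a cube $D^r\subset\Int\Delta$, and disjoint
subpolyhedra $X_i\subset N\x Q'$.
When $E_i$ is identified with the graph of $\sigma$ over it, they will have
the following properties.
\begin{enumerate}
\item[(i)] $X_i\cong J_i\x D^r$, where $J_i$ is collapsible.
Let $\psi_i\colon X_i\to D^r$ be the projection.
\item[(ii)] $E_i\cap\psi_i^{-1}(\Int D^r)$ is open in $E_i$, and $X_i$ misses
$\Gamma_i\x\partial\Delta$.
\item[(iii)] $X_i$ meets $\Gamma_i^0\x\Delta$ in $\Gamma_i^0\x D^r$, and there
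$\psi_i(x,y)=y$.
\end{enumerate}
In cases (a) and (b) we take $Q_0=Q'$ and any $D^r$, and we use embeddings
$\iota_i\colon\Delta\to I^r$ with disjoint images.

{\it Case (a): $Q'=I^r$.}
Pick $y_0\in\Int\Delta$.
Applying Lemma \ref{order} repeatedly, we arrange that all handles of $N$ of index
$\ge2$ miss the graph $\bigcup\Gamma_i\x\{y_0\}$.
Their removal leaves a collapsible neighborhood $J$ of this graph.
Replace $\Delta$ by a smaller ball about $y_0$, so that all the $E_i$ lie in $J$.
Then put $\sigma(x,y)=\iota_i(y)$ on $E_i$, and $X_i=J\x\iota_i(D^r)$.

{\it Case (b): $Q'=I^2\x I^r$.}
By Step 1, the inclusion of $\lambda_\alpha$ extends to a map $W_\alpha\to N$ whose
interior misses $\Phi$.
Embed $\bigsqcup W_\alpha$ in $I^2$, so that the graphs of these maps are disjoint
discs in $N\x I^2$.
Let $J_i$ be the union of $E_i\x I^2$ and the discs with $\alpha\subset\Gamma_i$.
It is collapsible by Lemma \ref{cancel}.
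Put $\sigma(x,y)=(0,\iota_i(y))$ on $E_i$, and $X_i=J_i\x\iota_i(D^r)$.

{\it Case (c): $Q'$ is $T\x I^{r-1}$ or $I^2\x I^{r-1}$.}
Regard $T$ as a spine of $I^2$, and let $Q_0=a_1\x I^{r-1}$.
Identify $\Delta$ with $Q_0$ and put $\sigma(x,y)=y$.
Let $B\subset N$ consist of the annuli that the collar of $\Phi$ determines over
the $\lambda_\alpha$, together with the $2$-skeleton of a triangulation of $N^-$ in
which their inner ends are subcomplexes.
Then $B$ is simply connected and $B\cap\Phi=\bigcup\lambda_\alpha$.
Lemma \ref{thick}, applied to the circles $\lambda_\alpha\cong\alpha\cup\beta_\alpha$
and their arcs $\beta_\alpha$, provides a cube $D^r$ and embeddings $g_\alpha$.

Let $J_i=E_i\cup\bigcup_{\alpha\subset\Gamma_i}W_\alpha$, and map $J_i\x D^r$ into
$N\x Q'$ as follows.
On $(\Gamma^0_i\x\Delta)\x D^r$ use the inclusion, and on $W_\alpha\x D^r$ use
$g_\alpha$.
On $(\alpha\x\Delta)\x D^r$ use
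$$((x,y),z)\mapsto((x',y),z'),\qquad\text{where }(x',z')=g_\alpha(x,z).$$
By (1) and (2) of Lemma \ref{thick}, these formulas agree on overlaps and define
embeddings with disjoint images $X_i$.
Properties (i) and (iii) are clear.
Property (ii) holds because $g_\alpha$ sends $\lambda_\alpha\x D^r$ into
$\lambda_\alpha\x\Int Q_0$, and $\lambda_\alpha\x\Int D^r$ onto an open subset of it.

In each case, extend $\sigma$ to a map $K\to Q_0$.
From now on we identify $\Phi$, the $H_i$ and the $e_j$ with the graphs of $\sigma$
over them.
By (F1), and by (F2) applied to one coordinate of $Q_0$ at a time,
$$K\x Q'\ \col\ Z:=N\x Q'\cup\bigcup H_i\cup\bigcup e_j.$$

\smallskip
{\it Step 4: the heights.}
Write $D^r=[-1,1]^r$, and let $\rho(y)=1-\max_l|y_l|$.
The pyramid
$$\Lambda=\{(y,t)\mid y\in D^r,\ 0\le t\le\rho(y)\}$$
is a $k$-ball.
Its boundary consists of the base and the {\it roof} $\Lambda'$, which is the graph of
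$\rho$.
Consider
$$F_i=\{(p,t)\mid p\in X_i,\ 0\le t\le\rho\psi_i(p)\}\cong J_i\x\Lambda.$$
Adding $F_i$ to $N\x Q'\x[-1,0]$ amounts to attaching the $(k-1)$-handle
$J_i\x\Lambda'$ and then the $k$-handle $J_i\x\Lambda$.
We are going to cancel the former against $H_i$ and the latter against $e_i$.

Define $h\colon\Phi\to[0,1]$ to be $\rho\psi_i$ on each $E_i\cap X_i$ and $0$
elsewhere, with one modification: over the tails we put
$$h(s,y)=\min(\rho(y),\,1-s),\qquad s\in[0,1],\ y\in D^r.$$
By (ii) and (iii), $h$ is a continuous PL function on $E_i$ that vanishes on its
frontier.
So it is PL on $\Phi$.
Extend it arbitrarily to a map $h\colon\bigcup H_i\cup\bigcup e_j\to[0,1]$.
Let $\bar H_i$ and $\bar e_j$ be the graphs of $h$ over $H_i$ and $e_j$, and let
$$R=N\x Q'\x[-1,0]\ \cup\ \bigcup F_i\ \cup\ \bigcup\bar H_i\ \cup\ \bigcup\bar e_j.$$
The graph of $h$ over $\Phi$ lies in the union of the first two terms.
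So $R$ meets each vertical segment of $Z\x[-1,1]$ in a point or a segment.
By (F2), $K\x Q\col Z\x[-1,1]\col R$.

\smallskip
{\it Step 5: the collapse.}
The graph of $h$ meets $J_i\x\Int\Lambda$ only over the tails of $\Gamma_i$.
The contribution of each tail is parametrized by the pairs $(s,y)$ with
$0<1-s<\rho(y)$, and it projects bijectively onto $\Int\Lambda$.
Now $\Gamma_i$ has exactly one tail in $\partial e_i$, and none in $\partial e_j$ for
$j<i$.
So Lemma \ref{cancel} cancels $\bar e_m$ against $J_m\x\Lambda$, then $\bar e_{m-1}$
against $J_{m-1}\x\Lambda$, and so on.
This gives
$$R\ \col\ N\x Q'\x[-1,0]\ \cup\ \bigcup(J_i\x\Lambda')\ \cup\ \bigcup\bar H_i.$$

Next collapse each handle $\bar H_i$ onto one of its sheets.
By (iii), the boundary of this sheet meets $J_i\x\Int\Lambda'$ in a set that projects
bijectively onto $\Int\Lambda'$.
The rest of this boundary has height $0$.
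So Lemma \ref{cancel} cancels the sheet against $J_i\x\Lambda'$.
What is left is $N\x Q'\x[-1,0]\cong N\x Q$.
\end{proof}

Note that the conclusion of Proposition \ref{step} persists when $Q$ is multiplied by
further intervals.

\begin{proof}[Proof of Theorem \ref{gsc}]
More generally, let $K\in\HH^0_n$ be contractible.
Apply Proposition \ref{step}(a) for $k=n-1,\dots,2$.
It shows that $K\x I^{n-1}$ collapses onto a copy of $N\x I^{n-1}$, where
$N\in\HH_2^0$ is contractible.
Since $\chi(N)=1$, there is one $0$-handle in $N$ and there are no $2$-handles.
So $N$ is collapsible.
\end{proof}

\begin{corollary}\label{four}
If $K\in\HH_4$ is contractible, then $K\x I^5$ is collapsible.
\end{corollary}

\begin{proof}
By Proposition \ref{step}(b) with $k=3$, we may assume that $K\in\HH_3$.
By Lemma \ref{trade}, $K\x I^5\col Z\x I^2$ for a contractible $Z\in\HH_3^0$.
We have just shown that $Z\x I^2$ is collapsible.
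\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cubes}]
Let $Q$ be $T\x I^{n-2}$ with $n\ge6$, or $I^n$ with $n\ge5$.
Apply Proposition \ref{step}(c) for $k=n-1,\dots,4$.
It shows that $K\x Q$ collapses onto a copy of $N\x Q$, where $N\in\HH_4$ is
contractible.
In both cases $Q$ collapses onto a $5$-cube, so $N\x Q$ is collapsible by Corollary
\ref{four}.
\end{proof}

\section{Suspensions}\label{suspensions}

Let $P$ be a connected simplicial complex with a maximal tree $P_0$, and write
$\Sigma P=u*P\cup v*P$.
Then $u*P\cup v*P_0$ is collapsible, and it contains every vertex and every edge of
$\Sigma P$.
Thus $\Sigma P$ has no $1$-handles, as was asserted in the introduction.

\begin{proof}[Proof of Proposition \ref{lower}]
Let $M$ be the punctured homology $n$-sphere with spine $P=P_n$, and let
$G=\pi_1(M)\ne1$.
By Poincar\'e--Lefschetz duality with local coefficients,
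$$H^{n-1}(P;\Z G)\simeq H_1(M,\partial M;\Z G)\simeq\ker(\Z G\to\Z)\ne0.$$

Let $X=\Sigma P\x Q$ and $A=\{u,v\}\x Q$.
Since $X$ is collapsible, $Q$ is contractible.
We have $X\but A\cong P\x Q\x\R$.
Pulling the coefficients back from $P$, we get for cohomology with compact supports
$$H^n_c(X\but A;\Z G)\simeq H^{n-1}(P;\Z G)\ne0.$$

Triangulate $X$ so that $A$ is a subcomplex and $X$ collapses simplicially to a point.
Perform the elementary collapses in order of decreasing dimension, and stop as soon as
a subcomplex $X'$ of dimension less than $n$ is reached.
All the simplices removed so far have dimension at least $n-1$.

If $\dim Q\le n-2$, none of them lies in $A$.
Each of these collapses then deletes from the complement of $A$ an open subset
homeomorphic to a closed half-space, whose cohomology with compact supports vanishes.
Hence $H^n_c(X\but A;\Z G)\simeq H^n_c(X'\but A;\Z G)=0$, which is a contradiction.
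\end{proof}

\end{document}
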